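\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\Derlog}{Derlog}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title[Almost free complete intersections]{Milnor and Tjurina numbers of almost free complete intersections}
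\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An almost free complete intersection is the preimage of a product $V$ of free divisors under a map germ $f$ that is transverse to $V$ off the origin. For locally weighted homogeneous $V$, we prove that the singular Milnor number equals the $\K_{V,e}$-codimension whenever $f$ is weighted homogeneous and $f^{-1}(V)$ has positive dimension. The two extreme cases are the theorems of Greuel on isolated complete intersections and of Damon and Mond on almost free divisors. Without homogeneity of $f$, we bound the codimension by the singular Milnor number plus a correction term, which vanishes for curves and when the link is a rational homology sphere.
\end{abstract}

\maketitle

\section{Introduction}

Two theories extend the comparison between the Milnor number $\mu$ and the Tjurina number $\tau$ of an isolated hypersurface singularity. The first raises the codimension. For an isolated complete intersection singularity (\textsc{icis}) of positive dimension, Greuel \cite{Greuel80} proved that $\mu=\tau$ in the weighted homogeneous case. He also obtained $\mu\geq\tau$ under conditions on the dimension or on the link, and Looijenga and Steenbrink \cite{LS} removed these conditions by Hodge theory.

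The second allows non-isolated singularities. Given $V\subset(\C^p,0)$ and a germ $f\colon(\C^n,0)\to(\C^p,0)$ transverse to $V$ off the origin, one deforms $X=f^{-1}(V)$ by deforming $f$. The number of parameters of a miniversal deformation is the $\K_{V,e}$-codimension $\tau_V(f)$ of \cite{Damon87}. If $V$ is a complete intersection, a generic deformation of $X$ is homotopy equivalent to a bouquet of spheres, whose number is the \emph{singular Milnor number} $\mu_V(f)$. When $V$ is a free divisor with suitable local homogeneity, Damon and Mond \cite{DM,Damon96} proved that $\mu_V(f)\geq\tau_V(f)$, with equality for weighted homogeneous $f$.

Damon \cite{Damon96,Damon01} placed both theories in a single class, the \emph{almost free complete intersections}, by taking for $V$ a product $D_1\times\dots\times D_k$ of free divisors. An \textsc{icis} is the case $D_i=\{0\}\subset\C$ for all $i$. Other members of the class are the complete intersections inside a free arrangement or a discriminant that are transverse to its strata off the origin. Damon computed $\mu_V(f)$ by a L\^e--Greuel formula. That formula is an alternating sum of lengths and does not compare $\mu_V(f)$ with $\tau_V(f)$, which leaves the following problem.

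\begin{problem}\label{problem}
Does $\mu_V(f)=\tau_V(f)$ hold for weighted homogeneous almost free complete intersections of positive dimension?
\end{problem}

To our knowledge, no general answer was known outside the two cases above. The argument for $k=1$ counts the critical points of an equation of the deformed hypersurface, and so it requires a single equation. The arguments for an \textsc{icis} use that $X\setminus\{0\}$ is a manifold.

We answer Problem \ref{problem} for every $k$, under the local homogeneity of $V$ that is customary when $k=1$. We call $V$ \emph{$n$-admissible} if its modules of differential forms modulo torsion are Cohen--Macaulay and it is locally weighted homogeneous outside codimension $n+1$ (Definition \ref{def:adm}). Any product of locally weighted homogeneous free divisors is $n$-admissible for all $n$. Weighted homogeneous complete intersection curves are also allowed as factors.

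\begin{theorem}\label{thm:main}
Let $V\subset(\C^p,0)$ be an $n$-admissible complete intersection of codimension $k<n$, and let $f\colon(\C^n,0)\to(\C^p,0)$ be $\K_V$-finite. If $(V,f)$ is weighted homogeneous, then
\[
\mu_V(f)=\tau_V(f).
\]
\end{theorem}

The hypothesis $k<n$ is necessary, since the fat point $x^2=y^2=0$ has $\mu=3$ and $\tau=4$. As a consequence of the theorem, $\tau_V(f)$ is given by a closed formula in the weights and the exponents of the $D_i$ (Corollary \ref{cor:formula}).

For arbitrary $f$, put $m=n-k=\dim X$ and
\[
\kappa(X)=\dim_\C\ker\big(H^m_{\{0\}}(X,\C)\longrightarrow H^m_{\{0\}}(X,\O_X)\big).
\]
The source of this map is $\widetilde H^{m-1}(L,\C)$, where $L$ is the link of $X$.

\begin{theorem}\label{thm:ineq}
Let $V$ be as in Theorem \ref{thm:main} and let $f$ be any $\K_V$-finite germ. Then
\[
\tau_V(f)\leq\mu_V(f)+\kappa(X).
\]
In particular, $\mu_V(f)\geq\tau_V(f)$ if $m=1$ or if $\widetilde H^{m-1}(L,\C)=0$.
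\end{theorem}

We also obtain $\mu_V(f)\geq\tau_V(f)$ for semi-weighted homogeneous germs (Corollary \ref{cor:semi}). We do not know whether $\kappa(X)$ can always be omitted, so the full analogue of the Looijenga--Steenbrink inequality is not claimed.

The proofs start from a relative version of the normal module over a stabilisation. We resolve it, together with its symmetric powers, by Cohen--Macaulay modules, and then specialise. The use of forms modulo torsion on free and almost free divisors is due to Mond \cite{Mond00}, who established their depth properties and their relation with vanishing cohomology. The use of local cohomology and of the Euler contraction comes from Naruki \cite{Naruki} and Greuel \cite{Greuel80}. In our setting, forms of complementary degrees on $X\setminus\{0\}$ are no longer dual to each other. We replace this duality by a computation of the cohomology of polyvector fields under multiplication by the Euler field (Proposition \ref{prop:poly}).

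\section{Nonlinear sections of complete intersections}

Throughout, $V\subset(\C^p,0)$ is a reduced complete intersection of codimension $k$, the germ $f\colon(\C^n,0)\to(\C^p,0)$ is holomorphic, and $m=n-k\geq1$. We write MCM for maximal Cohen--Macaulay and $\ell$ for length. Let $\Derlog V$ be the module of vector fields on $\C^p$ tangent to $V$, and let $T^{\log}_yV$ be the space of their values at $y$.

\begin{definition}
The \emph{normal module} of $f$ is
\[
T(f)=\frac{\theta(f)}{tf(\theta_n)+f^*\Derlog V},
\]
and $\tau_V(f)=\dim_\C T(f)$. The germ $f$ is \emph{$\K_V$-finite} if $\tau_V(f)<\infty$.
\end{definition}

The germ $f$ is \emph{algebraically transverse} to $V$ at $x$ if $\operatorname{im}df_x+T^{\log}_{f(x)}V=\C^p$. Thus $\K_V$-finiteness means algebraic transversality off the origin. The pair $(V,f)$ is \emph{weighted homogeneous} if there are diagonal $\C^*$-actions with positive weights on $\C^n$ and $\C^p$ for which $V$ is invariant and $f$ is equivariant.

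For a reduced space $Y$, let $\bOm^q_Y$ be the quotient of $\Omega^q_Y$ by its torsion, that is, by the forms vanishing on the smooth locus. The exterior derivative and contraction with vector fields on $Y$ act on $\bOm^\bullet_Y$.

\begin{definition}\label{def:adm}
The germ $V$ is \emph{$n$-admissible} if:
\begin{enumerate}
\item[(A1)] $\bOm^q_V$ is an MCM $\O_V$-module for $0\leq q\leq\dim V$;
\item[(A2)] there is an analytic subset $Z\subset V$, empty or of codimension $>n$ in $\C^p$, such that for each $y\in V\setminus Z$ the germ $(V,y)$ is weighted homogeneous, with positive weights, in some coordinates.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:A1}
Condition \textup{(A1)} holds for smooth germs, free divisors and reduced complete intersection curves, and it is preserved by products.
\end{proposition}

\begin{proof}
The smooth case is clear, and a torsion-free module on a curve is MCM. For a free divisor $D\subset\C^r$ with reduced equation $h$ we argue as in \cite{Mond00}. A form $\omega$ vanishes on the smooth part of $D$ if and only if $h$ divides $dh\wedge\omega$. Hence there is an exact sequence
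\begin{equation}\label{eq:log}
0\to h\,\Omega^q(\log D)\to\Omega^q_{\C^r}\to\bOm^q_D\to0.
\end{equation}
The module $\Omega^q(\log D)=\bigwedge^q\Omega^1(\log D)$ is free \cite{Saito}, so $\bOm^q_D$ has depth $r-1$ for $q<r$.

For a product, the natural surjection
\[
\Omega^q_{Y\times Y'}\to\bigoplus_{a+b=q}\bOm^a_Y\boxtimes\bOm^b_{Y'}
\]
is an isomorphism on the smooth locus. Its target is MCM, hence torsion-free, and therefore equals $\bOm^q_{Y\times Y'}$.
\end{proof}

From now on, $V$ is $n$-admissible and $f$ is $\K_V$-finite. We realise $X$ as a fibre by setting
\[
W=\C^n\times V,\qquad u\colon W\to\C^p,\qquad u(x,y)=y-f(x).
\]
The fibre $u^{-1}(v)$ is isomorphic to $(f+v)^{-1}(V)$. Put
\[
\O=\O_{W,0},\qquad N=\dim W=m+p,\qquad R=\O/(u_1,\dots,u_p)=\O_{X,0}.
\]
The module $\Der\O$ is generated by the fields $\partial/\partial x_j$ and by $\Derlog V$, so
\begin{equation}\label{eq:T}
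T(f)\cong\operatorname{coker}\big(du\colon\Der\O\otimes R\to R^p\big).
\end{equation}

Call $z=(x,y)\in W$ \emph{regular} if $du\colon\Der\O_{W,z}\to\O_{W,z}^p$ is onto. Equivalently, $f+u(z)$ is algebraically transverse to $V$ at $x$. At such a point there are fields $\xi_i$ with $\xi_i(u_j)=\delta_{ij}$. Their flows give an isomorphism
\begin{equation}\label{eq:triv}
(W,z)\cong(Y,z)\times(\C^p,u(z)),\qquad Y=u^{-1}(u(z)),
\end{equation}
under which $u$ is the second projection.

All points of $X\setminus\{0\}$ are regular, and every component of $X$ has dimension at least $m\geq1$. It follows that $u_1,\dots,u_p$ is a regular sequence in $\O$ and that $X$ is a reduced complete intersection of dimension $m$.

\begin{lemma}\label{lem:stab}
The germ of $W$ at each regular point is weighted homogeneous. Moreover, there is a line through $0\in\C^p$ whose preimage $\X\subset W$ consists, near the origin, of the origin and of regular points.
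\end{lemma}

\begin{proof}
If $\dim T_y^{\log}V=r$, then $(V,y)\cong V'\times\C^r$, and $T_y^{\log}V$ is the tangent space of the second factor \cite{Saito}. At a regular point we have $r\geq p-n$, so this factor is not contained in $Z$. The first assertion now follows from (A2).

Let $V_r$ be the analytic set where $\dim T_y^{\log}V\leq r$, and let $A$ be a component of $V_r$ not contained in $Z$. Near a general point $y\in A$, the logarithmic fields define a regular foliation of $A$ of rank at most $r$. The local Euler field at $y$ is logarithmic, and its flow contracts a neighbourhood to $y$. All first integrals of the foliation are therefore constant, and $\dim A\leq r$. Together with the product decomposition, this shows that $V_r\setminus(V_{r-1}\cup Z)$ is a manifold with tangent spaces $T^{\log}_yV$.

By Sard's theorem, for almost all $v$ the map $f+v$ misses $Z$ and is transverse to these manifolds. The analytic set of non-regular points meets $X$ at most in the origin, so it is finite over $(\C^p,0)$. Its image is thus a proper analytic subgerm, and it suffices to choose a line not contained in it.
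\end{proof}

Fix such a line, with coordinate $t$. The ring $\widetilde R=\O_{\X,0}$ is Cohen--Macaulay of dimension $m+1$, and $R=\widetilde R/(t)$. The Milnor fibre $X_t$ of $t\colon\X\to\C$ is the \emph{singular Milnor fibre} of $f$.

\begin{theorem}[\cite{DM,Damon96}]\label{thm:bouquet}
The space $X_t$ has the homotopy type of a bouquet of $m$-spheres. Their number $\mu_V(f)$ depends only on $V$ and $f$.
\end{theorem}

\section{The normal module and its relative version}

Put
\[
F^q=\bOm^q_{W,0},\qquad P^q=\Hom_\O(F^q,\O).
\]
These modules vanish for $q>N$. They are MCM for $0\leq q\leq N$, by Proposition \ref{prop:A1} and because $\O$ is Gorenstein. Their restrictions to $\widetilde R$ and to $R$ are again MCM, and $P^q\otimes R=\Hom_R(F^q\otimes R,R)$; see \cite[Section 3.3]{BH}. Note that $P^0=\O$ and $P^1=\Der\O$.

Let $\iota_i\colon P^q\to P^{q-1}$ be the transpose of $du_i\wedge$, and let $S=\bigoplus S_j$ be the polynomial ring $\C[\lambda_1,\dots,\lambda_p]$. For $0\leq q\leq m$ we consider two complexes. When $W$ is smooth, they are the familiar complexes of Buchsbaum--Rim type \cite[Appendix A2.6]{Eisenbud}. The first is
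\[
L_q\colon\quad0\to S_q\otimes F^0\to\dots\to S_1\otimes F^{q-1}\to F^q\to0,
\]
with differential $\sum_i\partial_{\lambda_i}\otimes(du_i\wedge)$. The second is
\begin{multline*}
K_q\colon\quad0\to S_{m-q}\otimes P^N\to\dots\to S_1\otimes P^{q+p+1}\to P^{q+p}\\
\xrightarrow{\ \iota_1\cdots\iota_p\ }P^q\to S_1\otimes P^{q-1}\to\dots\to S_q\otimes P^0\to0.
\end{multline*}
Its left half has differential $\sum\partial_{\lambda_i}\otimes\iota_i$. Its right half has differential $\sum\lambda_i\otimes\iota_i$ and is the dual of $L_q$. In both complexes the last term has homological degree $0$, so $L_q$ has length $q$ and $K_q$ has length $m+1$.

By \eqref{eq:T}, for $q\geq1$ we have $H_0(K_q\otimes R)=\Sym^q_RT(f)$. The module $H_0(K_q\otimes\widetilde R)$ is its relative version. We write
\[
\tau_q=\ell(\Sym_R^qT(f)),\qquad\text{so that }\tau_1=\tau_V(f).
\]

\begin{lemma}\label{lem:exact}
At a regular point, $K_q$ is exact and $L_q$ is exact in positive degrees. The same holds after restriction to $\X$ or to $X$.
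\end{lemma}

\begin{proof}
By \eqref{eq:triv}, locally $F^\bullet=G^\bullet\otimes_\C\Lambda^\bullet$, where $G^\bullet$ is the pull-back of $\bOm^\bullet_Y$ and $\Lambda^\bullet$ is the exterior algebra on the $du_i$. Up to sign, the differentials act only on $S\otimes\Lambda$ or $S\otimes\Lambda^\vee$, where they are Koszul differentials.

The homology of $\sum\partial_{\lambda_i}\otimes(du_i\wedge)$ is $S_0\otimes\Lambda^0$. That of $\sum\lambda_i\otimes\iota_i$ is $S_0\otimes(\Lambda^0)^\vee$, and that of $\sum\partial_{\lambda_i}\otimes\iota_i$ is $S_0\otimes(\Lambda^p)^\vee$. The map $\iota_1\cdots\iota_p$ identifies the last two. These are statements about complexes of vector spaces, so they persist after tensoring with any module.
\end{proof}

We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Let $0\to M_r\to\dots\to M_0$ be a complex of MCM modules over a Cohen--Macaulay local ring of dimension $e$, whose homology in positive degrees has finite length. Then $H_i=0$ for all $i>\max\{0,r-e\}$.

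Define
\[
C^q=\Big(F^q\Big/\sum_idu_i\wedge F^{q-1}\Big)\otimes R,\qquad
A^q=\Big(P^{q+p}\Big/\sum_i\iota_iP^{q+p+1}\Big)\otimes R,
\]
and $B^q=\Hom_R(C^q,R)$. Let $\widetilde C^q$ be defined like $C^q$, with $\widetilde R$ in place of $R$. The middle map of $K_q$ induces a homomorphism $\alpha_q\colon A^q\to B^q$.

\begin{proposition}\label{prop:res}
Let $0\leq q\leq m$.
\begin{enumerate}
\item The complex $L_q\otimes R$ resolves $C^q$, and the left half of $K_q\otimes R$ resolves $A^q$. The element $t$ is a nonzerodivisor on $\widetilde C^q$.
\item $H_i(K_q\otimes R)=0$ for $i\geq2$. If $q\geq1$, then $H_0(K_q\otimes R)$ and $H_1(K_q\otimes R)$ both have length $\tau_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two complexes in (1) have length at most $m$, so Lemma \ref{lem:exact} and the acyclicity lemma apply. Likewise $L_q\otimes\widetilde R$ resolves $\widetilde C^q$. The kernel of $t$ on $\widetilde C^q$ is therefore $H_1(L_q\otimes R)=0$.

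The complex $K_q\otimes\widetilde R$ has length $m+1=\dim\widetilde R$ and is exact off the origin. Hence it resolves a module $M$ of finite length. Reducing modulo $t$, we find that the only homology modules of $K_q\otimes R$ are the cokernel and the kernel of $t$ on $M$. These have equal length.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $0\leq q\leq m$ and $j\geq1$. Then
\[
\ell\big(\Ext^j_R(C^q,R)\big)=
\begin{cases}
\tau_q&\text{if }j=q\text{ or }j=q-1,\\
0&\text{otherwise.}
\end{cases}
\]
Moreover, $\alpha_q$ is an isomorphism for $2\leq q\leq m$.
\end{corollary}

\begin{proof}
Since $R$ is Gorenstein, the MCM resolution $L_q\otimes R$ computes $\Ext_R^\bullet(C^q,R)$. Its dual is the right half of $K_q\otimes R$, so $\Ext^j_R(C^q,R)=H_{q-j}(K_q\otimes R)$ for $j\geq1$. The kernel and cokernel of $\alpha_q$ are $H_{q+1}(K_q\otimes R)$ and $H_q(K_q\otimes R)$. Both assertions now follow from Proposition \ref{prop:res}.
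\end{proof}

\section{The de Rham complex and the singular Milnor number}

The exterior derivative gives complexes
\[
C^\bullet=(C^0\to\dots\to C^m),\qquad
\widetilde C^\bullet=(\widetilde C^0\to\dots\to\widetilde C^m),
\]
the second of which is $\C\{t\}$-linear. Let $\mathscr C^\bullet$ and $\widetilde{\mathscr C}^\bullet$ be the corresponding complexes of sheaves on $X$ and $\X$.

We need the following special case of the coherence theorem of van Straten \cite{vS}, which develops arguments of Brieskorn and Greuel \cite{Brieskorn,Greuel75}.

\begin{theorem}[\cite{vS}]\label{thm:coh}
Let $t\colon(\X,0)\to(\C,0)$ be analytically locally trivial at every point other than $0$, with Milnor fibre $X_t$. Let $\mathscr G^\bullet$ be a bounded complex of coherent $\O_\X$-modules whose differentials are $t^{-1}\O_\C$-linear differential operators. Suppose that $\mathscr G^\bullet$ resolves $t^{-1}\O_\C$ off the origin. Then $H^j(\mathscr G^\bullet_0)$ is a finitely generated $\C\{t\}$-module of rank $\dim H^j(X_t,\C)$.
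\end{theorem}

\begin{proposition}\label{prop:dR}
The complex $\mathscr C^\bullet$ resolves the constant sheaf on $X\setminus\{0\}$. The cohomology of $C^\bullet$ is finite-dimensional, and
\[
\sum_j(-1)^j\dim H^j(C^\bullet)=1+(-1)^m\mu_V(f).
\]
\end{proposition}

\begin{proof}
Consider a weighted homogeneous germ with Euler field $E$ and action $\varphi_s$. The usual homotopy
\[
\omega\mapsto\int_0^1\varphi_s^*(i_E\omega)\,\frac{ds}{s}
\]
preserves the forms that vanish on the smooth locus. Thus $\bOm^\bullet$ satisfies the Poincar\'e lemma at the centre of the germ, also with a holomorphic parameter.

By Lemma \ref{lem:stab}, this applies to $(W,z)$ at each regular point $z$. In \eqref{eq:triv}, the projection and a constant section exhibit $\bOm^\bullet_{Y,z}$ as a direct summand of the complex $\bOm^\bullet_{W,z}$. So the Poincar\'e lemma holds on $(Y,z)$ too, with or without a parameter. Consequently, off the origin, $\mathscr C^\bullet$ resolves $\C$ and $\widetilde{\mathscr C}^\bullet$ resolves $t^{-1}\O_\C$.

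By Proposition \ref{prop:res}, the sequence
\[
0\to\widetilde C^\bullet\xrightarrow{\ t\ }\widetilde C^\bullet\to C^\bullet\to0
\]
is exact. Theorem \ref{thm:coh} then shows that $C^\bullet$ has finite-dimensional cohomology with Euler characteristic $\chi(X_t)$. We conclude by Theorem \ref{thm:bouquet}.
\end{proof}

\section{Relation between $\tau_V(f)$ and $\mu_V(f)$}

By analytic local duality \cite{BS}, the space $H^j_{\{0\}}(\mathscr C^q)$ is the topological dual of $\Ext_R^{m-j}(C^q,R)$. Corollary \ref{cor:ext} therefore gives
\begin{equation}\label{eq:loc}
\begin{aligned}
H^j_{\{0\}}(\mathscr C^q)&=0&&\text{for }q+j<m,\\
\dim H^{m-q}_{\{0\}}(\mathscr C^q)&=\tau_q&&\text{for }1\leq q\leq m,\\
\dim H^{m+1-q}_{\{0\}}(\mathscr C^q)&=\tau_q&&\text{for }2\leq q\leq m.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Put $b=\dim H^m_{\{0\}}(X,\C)$. We estimate the dimension of $\HH^m_{\{0\}}(\mathscr C^\bullet)$ from both sides.

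Let $\mathscr Q$ be the cone of $\C_X\to\mathscr C^\bullet$. By Proposition \ref{prop:dR}, its cohomology is supported at the origin, lies in degrees at most $m$, and has Euler characteristic $(-1)^m\mu_V(f)$. For $j<m$ we have $\HH^j_{\{0\}}(\mathscr C^\bullet)=0$ by \eqref{eq:loc}. We also have $H^j_{\{0\}}(X,\C)=0$ for $j<m$, because $\C_X[m]$ is perverse on a complete intersection \cite[Theorem 5.1.20]{Dimca}. Hence $H^j(\mathscr Q_0)=0$ for $j<m-1$, and the sequence
\[
0\to H^{m-1}(\mathscr Q_0)\to H^m_{\{0\}}(X,\C)\to\HH^m_{\{0\}}(\mathscr C^\bullet)\to H^m(\mathscr Q_0)
\]
is exact. It follows that
\begin{equation}\label{eq:upper}
\dim\HH^m_{\{0\}}(\mathscr C^\bullet)\leq b+\mu_V(f).
\end{equation}

Now consider the subcomplex $\mathscr C^{\geq1}$ and its spectral sequence, with terms $E_1^{q,j}=H^j_{\{0\}}(\mathscr C^q)$ for $q\geq1$. There are no terms of total degree less than $m$. Those of total degree $m$ have total dimension $\tau_1+\dots+\tau_m$. The differentials leaving them land in terms of total degree $m+1$ with $q\geq2$, whose total dimension is $\tau_2+\dots+\tau_m$. Therefore $\dim\HH^m_{\{0\}}(\mathscr C^{\geq1})\geq\tau_1$.

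Since $H^{m-1}_{\{0\}}(\O_X)=0$, the sequence
\[
0\to\HH^m_{\{0\}}(\mathscr C^{\geq1})\to\HH^m_{\{0\}}(\mathscr C^\bullet)\to H^m_{\{0\}}(\O_X)
\]
is exact. The image of its last map contains the image of $H^m_{\{0\}}(X,\C)$, which has dimension $b-\kappa(X)$. Thus
\[
\dim\HH^m_{\{0\}}(\mathscr C^\bullet)\geq\tau_V(f)+b-\kappa(X).
\]
Comparison with \eqref{eq:upper} gives the inequality.

Finally, let $m=1$. A locally constant function on $X\setminus\{0\}$ that extends holomorphically to $X$ is constant. This says that $\kappa(X)=0$.
\end{proof}

\section{Proof of the equality in the weighted homogeneous case}

Assume that $(V,f)$ is weighted homogeneous, with weights $v_j$ for $x_j$ and $w_i$ for $y_i$. The Euler field $E$ is tangent to $W$ and satisfies $E(u_i)=w_iu_i$. Hence the contraction $i_E$ acts on the modules $F^q$ and $C^q$.

\begin{lemma}\label{lem:euler}
The complex $(F^\bullet,i_E)$ is a resolution of $\C$. The complex
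\[
G\colon\quad0\to C^m\xrightarrow{\ i_E\ }C^{m-1}\to\dots\to C^0\to0
\]
has $H_0(G)=\C$, $\ell(H_m(G))=\mu_V(f)$, and no other homology.
\end{lemma}

\begin{proof}
The Lie derivative $di_E+i_Ed$ is bijective on $F^q$ and $C^q$ for all $q\geq1$, and on the maximal ideals of $F^0$ and $C^0$. Indeed, its inverse on ambient forms divides each homogeneous term by its weight, and this operation preserves convergence and homogeneous submodules.

This proves all the assertions except the one about $H_m(G)$. It also shows that the de Rham complex $C^\bullet$ has $H^0=\C$ and $H^j=0$ for $0<j<m$, and that
\[
C^m=dC^{m-1}\oplus\ker(i_E\colon C^m\to C^{m-1}).
\]
So $H_m(G)\cong C^m/dC^{m-1}$ as vector spaces. The latter has dimension $\mu_V(f)$ by Proposition \ref{prop:dR}.
\end{proof}

Let $\varepsilon\colon P^q\to P^{q+1}$ be the transpose of $i_E$. Then
\begin{equation}\label{eq:anti}
\iota_i\varepsilon+\varepsilon\iota_i=w_iu_i.
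\end{equation}
Hence $\varepsilon$ makes $A^\bullet$ and $B^\bullet$ into complexes in degrees $0,\dots,m$. Up to sign, the maps $\alpha_q$ commute with $\varepsilon$.

\begin{lemma}\label{lem:A}
We have $H^q(A^\bullet)=0$ for $1\leq q<m$, and $H^m(A^\bullet)=\C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:euler}, $(P^\bullet,\varepsilon)$ is the dual of an MCM resolution of $\C$ over the Gorenstein ring $\O$. So its only cohomology is $\Ext^N_\O(\C,\O)=\C$, in degree $N$.

Let $\Lambda^\bullet$ now denote the exterior algebra on symbols $\eta_1,\dots,\eta_p$. On
\[
\mathcal T=\bigoplus_{a,b,c}P^a\otimes\Lambda^b\otimes S_c
\]
define, with the Koszul sign rule,
\[
\delta=\sum_i\big(u_i\partial_{\eta_i}+\iota_i\partial_{\lambda_i}\big),\qquad
\tilde\varepsilon=\varepsilon-\sum_iw_i\eta_i\partial_{\lambda_i}.
\]
Both operators have square zero, and they anticommute by \eqref{eq:anti}. Give $P^a\otimes\Lambda^b\otimes S_c$ the bidegree $(q,-r)$, where
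\[
q=a-p-c,\qquad r=b+c.
\]
Then $\tilde\varepsilon$ has bidegree $(1,0)$ and $\delta$ has bidegree $(0,1)$. Thus $\mathcal T$ is a double complex, with finitely many nonzero terms in each total degree.

For fixed $r$, the row is the tensor product of $(P^\bullet,\varepsilon)$ with the degree $r$ part of $(\Lambda\otimes S,-\sum w_i\eta_i\partial_{\lambda_i})$. The latter is the polynomial de Rham complex, since all $w_i\neq0$, and so it is acyclic for $r>0$. Consequently
\[
H^j(\operatorname{Tot}\mathcal T)=H^{j+p}(P^\bullet),
\]
which is $\C$ for $j=m$ and zero otherwise.

For fixed $q$ with $0\leq q\leq m$, the column is the left half of $K_q$ tensored with the Koszul complex of $u_1,\dots,u_p$. This sequence is regular on MCM modules, so the column resolves $A^q$ by Proposition \ref{prop:res}. The columns with $q>m$ vanish. The subcomplex $q\geq0$ of $\operatorname{Tot}\mathcal T$ is therefore quasi-isomorphic to $A^\bullet$. The quotient by it lies in negative total degrees. Hence $H^j(A^\bullet)=H^j(\operatorname{Tot}\mathcal T)$ for $j\geq1$.
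\end{proof}

The surjection $\Omega^q_{X,0}\to C^q$ is an isomorphism at general points of the reduced space $X$. So $B^q=\Hom_R(\Omega^q_{X,0},R)$ is the module of $q$-vector fields on $X$, and $\varepsilon$ is multiplication by the Euler field.

\begin{proposition}\label{prop:poly}
If $m\geq2$, then $H^q(B^\bullet)=0$ for $q<m$ and $H^m(B^\bullet)=\C$.
\end{proposition}

\begin{proof}
Let $\m$ be the maximal ideal of $R$. The sequence $C^2\to C^1\to\m\to0$ is exact by Lemma \ref{lem:euler}, and $\Hom_R(\m,R)=R$ since $R$ has depth at least $2$. Dualising gives $H^0(B^\bullet)=H^1(B^\bullet)=0$.

By Corollary \ref{cor:ext}, $\alpha_q$ is bijective for $q\geq2$. The map $H^q(A^\bullet)\to H^q(B^\bullet)$ is therefore bijective for $q\geq3$ and surjective for $q=2$. By Lemma \ref{lem:A}, it only remains to show that $B^2\neq\varepsilon B^1$ when $m=2$.

In that case write $R=\O_n/(g_1,\dots,g_{n-2})$, and choose a weighted homogeneous system of parameters $\phi_1,\phi_2$ of $R$. For every $\xi\in B^1$,
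\[
(\varepsilon\xi)(d\phi_1\wedge d\phi_2)=\xi\big(i_E(d\phi_1\wedge d\phi_2)\big)\in(\phi_1,\phi_2)R.
\]
On the other hand, the Jacobian determinant
\[
\pi(d\psi_1\wedge d\psi_2)=\frac{\partial(g_1,\dots,g_{n-2},\psi_1,\psi_2)}{\partial(x_1,\dots,x_n)}
\]
defines an element $\pi\in B^2$. The Jacobian of a zero-dimensional complete intersection over $\C$ generates its socle \cite{SS}. Hence $\pi(d\phi_1\wedge d\phi_2)\notin(\phi_1,\phi_2)R$, and so $\pi\notin\varepsilon B^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $m=1$. Lemma \ref{lem:euler} gives an exact sequence $0\to H_1(G)\to C^1\to\m\to0$, in which $\m$ is MCM. Therefore $\Ext^1_R(C^1,R)\cong\Ext^1_R(H_1(G),R)$. The left side has length $\tau_V(f)$ by Corollary \ref{cor:ext}, and the right side has length $\mu_V(f)$.

Now let $m\geq2$, and consider the spectral sequence
\[
E_1^{q,j}=\Ext^j_R(C^q,R)\ \Longrightarrow\ \Ext_R^{q+j}(G,R),\qquad0\leq q\leq m.
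\]
For a module $M$ of finite length, $\Ext^j_R(M,R)$ vanishes for $j\neq m$ and has length $\ell(M)$ for $j=m$. By Lemma \ref{lem:euler}, the abutment thus has length $1$ in degree $m$, has length $\mu_V(f)$ in degree $2m$, and vanishes otherwise.

The row $j=0$ is $B^\bullet$, whose cohomology has Euler characteristic $(-1)^m$ by Proposition \ref{prop:poly}. By Corollary \ref{cor:ext}, the remaining terms are $E_1^{q,q}$ for $1\leq q\leq m$ and $E_1^{q,q-1}$ for $2\leq q\leq m$. Each has length $\tau_q$. The former have even total degree and the latter have odd total degree. Taking Euler characteristics gives
\[
(-1)^m+\sum_{q=1}^m\tau_q-\sum_{q=2}^m\tau_q=(-1)^m+\mu_V(f),
\]
that is, $\tau_V(f)=\mu_V(f)$.
\end{proof}

The proof also yields an extension of the formula of Greuel and Hamm \cite{GH}. Suppose that $V=D_1\times\dots\times D_k$, with $D_i\subset\C^{p_i}$ free. Let $w_{ij}$ be the weights of the coordinates of $\C^{p_i}$, and let $e_i$ be the degree of a reduced equation of $D_i$. Let $c_{ij}$ be the weights of a homogeneous basis of $\Derlog D_i$, with the convention that the Euler field has weight $0$.

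\begin{corollary}\label{cor:formula}
In this situation, and under the hypotheses of Theorem \ref{thm:main}, the coefficient of $z^m$ in
\[
\frac1{1-z}\,\prod_{j=1}^n\frac{1-zs^{v_j}}{1-s^{v_j}}\,
\prod_{i=1}^k\Big(1-s^{e_i}\prod_{j=1}^{p_i}\frac{1-zs^{-c_{ij}}}{1-zs^{w_{ij}}}\Big)
\]
is a polynomial $Q(s)$, and
\[
\tau_V(f)=\mu_V(f)=(-1)^m\big(Q(1)-1\big).
\]
\end{corollary}

\begin{proof}
Give $\lambda_i$ the weight of $u_i$, so that the resolutions $L_q\otimes R$ are graded. Let $h_q(s)$ be the Hilbert series of $C^q$. By these resolutions and \eqref{eq:log}, for $q\leq m$ the series $(-1)^qh_q(s)$ is the coefficient of $z^q$ in the displayed expression with the factor $1/(1-z)$ removed. Hence $Q=\sum_{q\leq m}(-1)^qh_q$ is the graded Euler characteristic of $G$. Now apply Lemma \ref{lem:euler} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:semi}
Let $(V,f_0)$ satisfy the hypotheses of Theorem \ref{thm:main}. Suppose that, for each $i$, the $i$-th component of $f-f_0$ has only terms of weight greater than $w_i$. Then $\mu_V(f)\geq\tau_V(f)$.
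\end{corollary}

\begin{proof}
Using the two $\C^*$-actions, put $f_s(x)=s^{-1}\cdot f(s\cdot x)$. This is a holomorphic deformation of $f_0$, and $(V,f_s)\cong(V,f)$ for $s\neq0$. By semicontinuity, $\tau_V(f)\leq\tau_V(f_0)=\mu_V(f_0)$. It remains to see that $\mu_V(f)=\mu_V(f_0)$.

Let $u_s=y-f_s(x)$, let $\Sigma$ be the unit sphere in $\C^{n+p}$, and give $W$ its canonical Whitney stratification. The points of $u_0^{-1}(0)\cap\Sigma$ are regular, and the orbits of the action are transverse to $\Sigma$. So $u_0|_{W\cap\Sigma}$ is a stratified submersion near its zero set. By compactness, the same holds for $u_s$ for all small $s$. Rescaling then shows that the unit ball is a Milnor neighbourhood for each of these germs.

The pairs $(v,s)$ near $(0,0)$ for which $u_s^{-1}(v)$ has only regular points in the ball form the complement of a proper analytic subset, which is connected. By Thom's first isotopy lemma, the corresponding fibres are all homeomorphic. Hence $\mu_V(f_s)=\mu_V(f_0)$.
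\end{proof}

\begin{example}
Let $r\geq1$ and $n\geq r+3$. Put $q_1=\sum x_i^2$ and $q_2=\sum a_ix_i^2$, with the $a_i$ distinct, and take
\[
V=\{0\}\times\{0\}\times\{y_1\cdots y_r=0\},\qquad f=(q_1,q_2,x_1,\dots,x_r).
\]
Then $X=\{q_1=q_2=x_1\cdots x_r=0\}$ has codimension $3$, and its singularity is not isolated when $r\geq2$. The singular Milnor fibre has $r$ components. Any $j$ of them meet in the Milnor fibre of two diagonal quadrics in $n-j$ variables, whose Milnor number is $2(n-j)-1$. Inclusion--exclusion and Theorem \ref{thm:main} give
\[
\tau_V(f)=\mu_V(f)=\sum_{j=1}^r\binom rj(2n-2j-1)=(2^r-1)(2n-1)-r2^r.
\]
\end{example}

\end{document}
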